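\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\begin{document}
\title{Generalized CRFK-structures on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
{{\it 2020 Mathematics Subject Classification: 53C15, 53C29, 53D18}.}}
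\begin{center} \begin{minipage}{12cm}
A{\footnotesize BSTRACT. Vaisman characterized the generalized
CRFK-structures as the quadruples $(\gamma,F_+,F_-,\psi)$ where
$F_\pm$ are integrable, metric F-structures that satisfy an equation
relating $\nabla F_\pm$ to $d\psi$, and he described them in the
case $d\psi=0$. We prove that on a compact manifold the
integrability hypothesis is redundant, for every $\psi$. Thus, the
CRFK-structures, and in particular the generalized K\"ahler
structures, are exactly the pairs $F_\pm$ that are parallel for the
metric connections with torsion $\pm d\psi$. We also determine the
holonomy of these connections: on a compact manifold, the holonomy
algebra of a metric connection with exact, skew-symmetric torsion is
a Riemannian holonomy algebra, and its summands of Ricci-flat type
are tangent to Riemannian factors that carry no torsion. This
describes all the CRFK-structures compatible with a given
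generalized metric on a compact manifold. Examples show that
automatic integrability fails without compactness or without
exactness, and that the holonomy splitting need not integrate to a
product.}
\end{minipage} \end{center} \vspace{5mm}

\section{Introduction}
The structures studied here are defined on the big tangent bundle
$T^{big}M=TM\oplus T^*M$, with its neutral pairing $g$ and the
Courant bracket
\begin{equation}\label{courant}
[(X,\alpha),(Y,\beta)]=([X,Y],L_X\beta-L_Y\alpha
+\tfrac12d(\alpha(Y)-\beta(X))).
\end{equation}
Manifolds are smooth, connected and without boundary. A Riemannian
metric $\gamma$ is also written $\ip{\cdot}{\cdot}$ and is extended
complex bilinearly. Its Levi-Civita connection is $\nabla$, and
$(e_i)$ is an orthonormal frame. Integrals refer to the Riemannian
measure, and $\sum_{Cycl}$ is a cyclic sum over three arguments.

Vaisman \cite{V} introduced the generalized CRFK-structures as an
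extension of Gualtieri's generalized K\"ahler structures \cite{Gu}.
A generalized metric F-structure amounts to a quadruple
$(\gamma,F_+,F_-,\psi)$, where $\psi$ is a $2$-form and $F_\pm$ are
$\gamma$-skew-symmetric endomorphisms of $TM$ with
$F_\pm^3+F_\pm=0$. By \cite[Proposition 4.6]{V} (see also
\cite{V2}), the CRFK property has two parts. The first is that
$F_\pm$ are integrable, i.e., classical CRF-structures. The second
is the equation
\begin{equation}\label{vaisman}
\gamma(F_\pm X,(\nabla_ZF_\pm)Y)=\pm\tfrac12
[d\psi(F_\pm^2X,Y,Z)+d\psi(F_\pm X,F_\pm Y,Z)].
\end{equation}
If $d\psi=0$, the structure consists of two partially K\"ahler
reductions of $\gamma$ \cite[Proposition 4.7]{V}, so it is governed
by the Riemannian holonomy group.

We improve both statements for compact manifolds, with no assumption
on $\psi$. Put
\begin{equation}\label{bismut}
\ip{\nabla^\pm_XY}{Z}=\ip{\nabla_XY}{Z}\pm\tfrac12d\psi(X,Y,Z).
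\end{equation}
Our first result (Theorem \ref{main}) is that {\it on a compact
manifold, equation {\rm(\ref{vaisman})} alone is equivalent to the
CRFK property}. The equation says that $\nabla^\pm F_\pm=0$, and
integrability follows from it. This is false on open manifolds, so
the proof has to be global. The second result (Theorem \ref{berger})
is that {\it on a compact manifold, the holonomy algebras of
$\nabla^\pm$ are Riemannian holonomy algebras}. They split as in de
Rham's theorem, and the irreducible summands belong to Berger's
list. Consequently, $F_\pm$ are assembled from parallel complex
structures on holonomy summands, just as for $d\psi=0$.

The closest earlier work is the following. Cavalcanti \cite{Ca}
developed Hodge theory for almost Hermitian structures that are
parallel for a connection with closed torsion; these form a larger
class than the integrable ones. A Berger-type theorem for
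skew-symmetric torsion is mentioned as an open problem in
\cite{CPR}. The case of closed and parallel torsion is classified in
\cite{AFF,MS}. Stecker \cite{St} proved a submersion theorem for
closed torsion and reducible holonomy, assuming that one summand is
integrable. For closed torsion and holonomy contained in $SU(n)$,
$G_2$ or $Spin(7)$, compact manifolds are known to be steady,
generalized Ricci solitons; see \cite{GS,IS,KS,PW}. From that
circle of ideas we take Perelman's potential, in the form of
\cite{OSW}, and the parallel vector field that it produces. Our
algebraic Lemma \ref{alg} adapts Bonan's argument for Ricci flatness
\cite{Bo}, and the final identification of the holonomy algebras
uses theorems of Leistner \cite{L} and Galaev \cite{Ga}. The new
point is that every holonomy algebra singles out a parallel
subbundle on which the soliton equation holds, and that the
corresponding part of the torsion is coclosed for a weighted
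measure.

The paper is organized as follows. Section 2 restates the CRFK
conditions by means of $\nabla^\pm$. Section 3 contains the local
theory of a connection with closed torsion, and Section 4 the global
theory. Section 5 gives the applications to CRFK-structures and the
examples. The standard curvature identities that we use are derived
in an Appendix, in order to fix the signs.

\section{CRFK-structures and connections with torsion}
Let $F$ be a metric F-structure of $(M,\gamma)$. We denote by $H$
its $\sqrt{-1}$-eigenbundle and put $P=\im F$, $Q=\ker F$. We keep
the letter $Q$ for the complexification. Since $F$ is
skew-symmetric, $H^\perp=H\oplus Q$. The structure $F$ is a {\it
classical CRF-structure} if $[H,H]\subseteq H$ and
$[H,Q]\subseteq H\oplus Q$.

For a quadruple $(\gamma,F_+,F_-,\psi)$ write
$X^\pm=(X,i(X)(\psi\pm\gamma))$. The generalized metric $G$ that
corresponds to $(\gamma,\psi)$ has the eigenbundles $\{X^+\}$ and
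$\{X^-\}$, and the generalized F-structure is given by
$\Phi X^\pm=(F_\pm X)^\pm$ \cite[Section 4]{V}. Put
$E_\pm=\{X^\pm\,/\,X\in H_\pm\}$ and
$S_\pm=\{X^\pm\,/\,X\in Q_\pm\}$.

\begin{defin}[\cite{V}]{\rm The pair $(\Phi,G)$ is a {\it
generalized CRFK-structure} if $[E_\pm,E_\pm]\subseteq E_\pm$ and
$[E_\pm,S_\pm]\subseteq E_\pm\oplus S_\pm$. The case $Q_\pm=0$ is
that of a generalized K\"ahler structure.}\end{defin}

The next proposition is a reformulation of \cite[Propositions
4.4--4.6]{V}.

\begin{prop}\label{reform} Equation {\rm(\ref{vaisman})} is
equivalent to $\nabla^\pm F_\pm=0$. If it holds, $F_\pm$ is a
classical CRF-structure iff
\begin{equation}\label{type}
d\psi(X,Y,Z)=0,\qquad\forall X,Y\in H_\pm,\ Z\in H_\pm\oplus Q_\pm.
\end{equation}
The pair $(\Phi,G)$ is CRFK iff {\rm(\ref{vaisman})} and
{\rm(\ref{type})} hold.\end{prop}
\begin{proof} We treat the plus sign and omit it from $F,H,P,Q$. For
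the minus sign, the computations are the same with the obvious sign
changes. By (\ref{bismut}), equation (\ref{vaisman}) reads
$\ip{FX}{(\nabla^+_ZF)Y}=0$, i.e., $\nabla^+_ZF$ takes values in
$Q$. A skew-symmetric endomorphism with values in $Q$ vanishes on
$P$. For $Y\in\Gamma Q$ we have
$(\nabla_Z^+F)Y=-F\nabla^+_ZY\in P\cap Q=0$. Hence, (\ref{vaisman})
is equivalent to $\nabla^+F=0$.

In this case $\nabla^+$ preserves $H$ and $Q$. Its torsion is
$d\psi$, so, for $X,Y\in\Gamma H$ and $Z\in\Gamma(H\oplus Q)$,
$$\ip{[X,Y]}{Z}=-d\psi(X,Y,Z)=-\ip{[X,Z]}{Y}.$$
This proves the second assertion.

Finally, let $\ip{X}{Y}=0$. Then $g(X^+,Y^+)=0$, and (\ref{courant})
gives $[X^+,Y^+]=[X,Y]^++(0,\omega)$, where
$$\omega(Z)=d\psi(X,Y,Z)+2\ip{\nabla_ZX}{Y}=2\ip{\nabla^+_ZX}{Y}.$$
Take $X\in\Gamma H$ and $Y\in\Gamma(H\oplus Q)$. The CRFK conditions
mean that $\omega=0$ for all such pairs and that $F$ is a classical
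CRF-structure. The first requirement says that $\nabla^+$ preserves
$H$, i.e., $\nabla^+F=0$.\end{proof}

\section{Connections with closed torsion}
In this section $T$ is a closed $3$-form on $(M,\gamma)$, which need
not be compact. For a $3$-form $N$ we write
$\ip{N_XY}{Z}=N(X,Y,Z)$, and $T(X,Y)=T_XY$. Let
$D_X=\nabla_X+\frac12T_X$. Put
$$R(X,Y)=[D_X,D_Y]-D_{[X,Y]},\qquad R(X,Y,Z,W)=\ip{R(X,Y)Z}{W},$$
$$\Ric(X,Y)=\sum_iR(X,e_i,e_i,Y).$$
The closedness of $T$ yields two identities (see the Appendix):
\begin{equation}\label{B1}
(D_WT)(X,Y,Z)=\sum_{Cycl(X,Y,Z)}R(W,X,Y,Z),
\end{equation}
\begin{equation}\label{B2}
(D_WT)(X,Y,Z)-\sum_{Cycl(X,Y,Z)}(D_XT)(W,Y,Z)=-2\sigma(W,X,Y,Z),
\end{equation}
where $\sigma$ is the $4$-form
$\sigma(W,X,Y,Z)=\sum_{Cycl(X,Y,Z)}\ip{T(W,X)}{T(Y,Z)}$.

Let $V=T_xM$, and let $\h\subseteq\mathfrak{so}(V)$ be the holonomy
algebra of $D$. For $K\in V^*\otimes\h$ define
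$$(\bb K)(X,Y,Z)=\sum_{Cycl}\ip{K_XY}{Z},\qquad
\tr K=\sum_iK_{e_i}e_i\in V.$$
A $3$-form $N$ is orthogonal to $\im\bb$ iff $N_X\perp\h$ for all
$X$. Put
\begin{equation}\label{AB}
\K=\ker\bb\subseteq V^*\otimes\h,\qquad B=\tr\K,\qquad A=B^\perp,
\end{equation}
and let $\h'\subseteq\h$ be the span of the values $K_X$, for
$K\in\K$ and $X\in V$. All these spaces are invariant under the full
holonomy group. Therefore, they define $D$-parallel vector bundles
on $M$, which we denote by the same letters. The letters
$a,a',a_1,\dots$ will stand for vectors of $A$, and $b,b'$ for
vectors of $B$. We use frames adapted to $A\oplus B$, with
$e_p\in A$ and $e_u\in B$.

\begin{lemma}\label{alg}
{\rm(i)} If $V'\subseteq V$ is $\h$-invariant, $K\in\K$ and
$X\in V'$, then $K_X$ vanishes on $V'^\perp$.

{\rm(ii)} If $C\in\mathfrak{so}(V)$ commutes with $\h'$ and is
orthogonal to $\h'$, then $C$ vanishes on $B$.

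{\rm(iii)} If $N$ is an $\h$-invariant $3$-form orthogonal to
$\im\bb$, then $i(b)N=0$ for all $b\in B$.

{\rm(iv)} One has $\h=\h_A\oplus\h_B$, where $\h_A$ consists of the
elements that vanish on $B$, and $\h_B$ of those that vanish on $A$.
Moreover, $\h_B\subseteq\h'$.\end{lemma}
\begin{proof} (i) For $Y,Z\in V'^\perp$, the equation
$(\bb K)(X,Y,Z)=0$ reduces to $\ip{K_XY}{Z}=0$.

(ii) Let $K\in\K$. Then
$$0=\sum_i(\bb K)(X,e_i,Ce_i)=\sum_i\big[\ip{K_Xe_i}{Ce_i}
+\ip{K_{e_i}Ce_i}{X}+\ip{K_{Ce_i}X}{e_i}\big].$$
The first sum vanishes because $C\perp K_X$. Each of the other two
equals $\ip{C\tr K}{X}$, because $C$ is skew-symmetric and commutes
with the values of $K$.

(iii) Let $K\in\K$. The invariance of $N$ under $K_{e_i}$ gives
\begin{equation}\label{bonan}
N(\tr K,X,Y)+\sum_iN(e_i,K_{e_i}X,Y)+\sum_iN(e_i,X,K_{e_i}Y)=0.
\end{equation}
From $\bb K=0$ we get
$\ip{K_{e_i}X}{e_j}-\ip{K_{e_j}X}{e_i}=\ip{K_Xe_i}{e_j}$. Hence,
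$$\sum_iN(e_i,K_{e_i}X,Y)=\tfrac12\sum_{i,j}\ip{K_Xe_i}{e_j}
N(Y,e_i,e_j)=0,$$
since $N_Y\perp\h$. The last sum in (\ref{bonan}) vanishes for the
same reason.

(iv) Since $\K$ is $\h$-invariant, $\h'$ is an ideal. Its orthogonal
complement $\h''$ in $\h$ is an ideal that commutes with $\h'$, so
$\h''\subseteq\h_A$ by (ii). By (i), $K_a\in\h_A$ and $K_b\in\h_B$
for $K\in\K$. Thus, $\h=\h_A\oplus\h_B$. As $\h_B\perp\h''$, we have
$\h_B\subseteq\h'$.\end{proof}

There is a unique, smooth decomposition
\begin{equation}\label{decT}
T=T_0+\bb\eta,\qquad T_0\perp\im\bb,\quad
\eta\in\Gamma(T^*M\otimes\h),\quad\eta\perp\K.
\end{equation}
Let $\eta^A$ be the component of $\eta$ in $A^*\otimes\h_A$, and let
$\tau$ be its component in $B^*\otimes\h_A$. The vector field
$$\theta=\tr\eta^A\in\Gamma A$$
is the $A$-component of $\tr\eta$.

\begin{prop}\label{local} The form $T_0$ is $D$-parallel and is a
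section of $\wedge^3A^*$. For every vector $W$ one has
\begin{equation}\label{Reta}
R(W,\cdot)-D_W\eta\in\K,\qquad\Ric(W,a)=\ip{D_W\theta}{a}.
\end{equation}
Furthermore,
\begin{equation}\label{comp}
T|_{\wedge^3A}=T_0+\bb\eta^A,\qquad T(b,a,a')=\ip{\tau_ba}{a'}.
\end{equation}\end{prop}
\begin{proof} The curvature takes values in $\h$, and (\ref{B1}) says
that $D_WT=\bb(R(W,\cdot))$. On the other hand,
$D_WT=D_WT_0+\bb(D_W\eta)$, with $D_WT_0\perp\im\bb$. Hence,
$DT_0=0$ and $R(W,\cdot)-D_W\eta\in\K$. The trace of the last tensor
belongs to $B$, which gives the formula for $\Ric(W,a)$. Being
parallel, $T_0$ is $\h$-invariant, so it belongs to $\wedge^3A^*$ by
Lemma \ref{alg}(iii). Now (\ref{comp}) follows from
(\ref{decT}).\end{proof}

\begin{corol}\label{onepoint} Let $F$ be a $D$-parallel, metric
F-structure. Then $T(X,Y,Z)=T_0(X,Y,Z)$ for $X,Y\in H$ and
$Z\in H\oplus Q$. In particular, if $T$ vanishes on such triples at
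one point, it does so everywhere.\end{corol}
\begin{proof} The elements of $\h$ preserve $H$ and $Q$, and
$H\perp H\oplus Q$. Thus, each of the three terms of
$(\bb\eta)(X,Y,Z)$ vanishes.\end{proof}

For an almost complex structure, this is the known fact that the
Nijenhuis tensor is parallel when the torsion is closed \cite{DRSN}.

We shall need the derivative of $\theta$ in the directions of $B$.
Put
\begin{equation}\label{defc}
c(b,a)=\sum_{p,u}T(b,e_p,e_u)\,T(a,e_p,e_u).
\end{equation}

\begin{prop}\label{mixed} One has
$\ip{D_b\theta}{a}=\ip{\tau_b\theta}{a}+c(b,a)$.\end{prop}
\begin{proof} Since the curvature preserves $A$ and $B$, (\ref{B1})
gives
$$(D_{a_1}T)(b,a_2,a_3)=R(a_1,b,a_2,a_3).$$
By (\ref{B1}) again, the cyclic sum of this expression is
$-(D_bT)(a_1,a_2,a_3)$. Therefore, (\ref{B2}) becomes
$$(D_bT)(a_1,a_2,a_3)=-\sum_{Cycl}T(T(b,a_1),a_2,a_3).$$
Write $T(b,a)=\tau_ba+T(b,a)_B$, where the subscript denotes the
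$B$-component. For fixed $b$, define $\zeta\in A^*\otimes\h_A$ by
$\zeta_a=\tau_{T(b,a)_B}$. The preceding equation reads
$$D_b(T|_{\wedge^3A})=\tau_b\cdot(T|_{\wedge^3A})-\bb\zeta,$$
where the dot is the natural action of $\h$ on tensors. We insert
(\ref{comp}). We have $DT_0=0$, and $\tau_b\cdot T_0=0$ because
$\tau_b\in\h$. Hence,
$$K=D_b\eta^A-\tau_b\cdot\eta^A+\zeta\in A^*\otimes\h_A$$
belongs to $\K$. Its trace lies in $A\cap B=0$, that is,
$D_b\theta-\tau_b\theta+\tr\zeta=0$. Finally,
$$\ip{\tr\zeta}{a}=\sum_{p,u}T(b,e_p,e_u)\,T(e_u,e_p,a)=-c(b,a).
\qedhere$$\end{proof}

\section{Holonomy on compact manifolds}
We keep the notation of Section 3. For a function $f$, let
$\delta_f=\delta+i(\grad f)$ be the adjoint of $d$ with respect to
the weight $e^{-f}$. Put
$$\Ric_f(X,Y)=\Ric(X,Y)+\ip{D_X\grad f}{Y},$$
$$s_f=s-\tfrac1{12}\|T\|^2+2\Delta f-|\grad f|^2.$$
Here $s$ is the scalar curvature of $\gamma$, $\Delta=\dv\grad$ and
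$\|T\|^2=\sum T_{ijk}^2$, with $T_{ijk}=T(e_i,e_j,e_k)$. The
following formulas are checked in the Appendix:
\begin{equation}\label{skew}
\Ric_f(X,Y)-\Ric_f(Y,X)=-\delta_fT(X,Y),
\end{equation}
\begin{equation}\label{B3}
\sum_i(D_{e_i}\Ric_f)(e_i,Y)-\Ric_f(\grad f,Y)=\tfrac12Y(s_f),
\end{equation}
and, for every $3$-form $N$,
\begin{equation}\label{codiff}\begin{split}
\delta_fN(X,Y)={}&-\sum_i(D_{e_i}N)(e_i,X,Y)+N(\grad f,X,Y)\\
&+\tfrac12\sum_{i,j}(T_{Xij}N_{Yij}-T_{Yij}N_{Xij}),
\end{split}\end{equation}
where $T_{Xij}=T(X,e_i,e_j)$.

From now on $M$ is compact. The operator
$-4\Delta+s-\frac1{12}\|T\|^2$ has a positive first eigenfunction,
which we write as $e^{-f/2}$. The eigenvalue equation says that
$s_f$ is constant. We fix this function $f$ (cf. \cite{OSW}).

Let $T^A$ be the component of $T$ in
$\wedge^3A^*\oplus(\wedge^2A^*\wedge B^*)$, i.e., the part of $T$
with at least two arguments in $A$.

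\begin{theorem}\label{closed} Let $M$ be compact and let $T$ be
closed. Then $\Ric_f(W,a)=0$ for all $W\in TM$ and $a\in A$, and
$\delta_fT^A=0$.\end{theorem}
\begin{proof} Put $U=\theta+(\grad f)_A\in\Gamma A$. By
(\ref{Reta}),
\begin{equation}\label{RicU}\Ric_f(W,a)=\ip{D_WU}{a}.\end{equation}
Since $A$ is parallel and $s_f$ is constant, (\ref{B3}) with
$Y\in A$ gives
$$\sum_iD^2_{e_i,e_i}U-D_{\grad f}U=0.$$
The connections $D$ and $\nabla$ define the same divergence of
vector fields. Hence,
$$\dv\big(e^{-f}\grad\tfrac12|U|^2\big)=e^{-f}|DU|^2,$$
and integration shows that $DU=0$. By (\ref{RicU}), this proves the
first assertion.

The parallel field $U$ is divergence free and is annihilated by
$\h$. In particular,
$\ip{U}{\theta}=\sum_p\ip{U}{\eta^A_{e_p}e_p}=0$. Therefore,
$$\int|U|^2e^{-f}=\int U(f)\,e^{-f}=-\int U(e^{-f})=0,$$
and we get
\begin{equation}\label{gradient}(\grad f)_A=-\theta.\end{equation}

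We now evaluate (\ref{codiff}) for $N=T^A$ on the three types of
pairs. The projection $T\mapsto T^A$ commutes with $D$.

For a pair $(b,b')$, the first two terms vanish. In the last sum,
only the indices with $e_i,e_j\in A$ contribute, and for them the
two products cancel. Thus, $\delta_fT^A(b,b')=0$.

For a pair $(a,a')$, the first two terms are the same as for $N=T$.
The last sum vanishes both for $N=T^A$ and for $N=T$. Hence,
$\delta_fT^A(a,a')=\delta_fT(a,a')$, and this is zero by
(\ref{skew}) and the first assertion.

For a pair $(b,a)$, formulas (\ref{B1}) and (\ref{Reta}) give
$$\sum_i(D_{e_i}T^A)(e_i,b,a)=\sum_pR(e_p,b,a,e_p)=\Ric(b,a)
=\ip{D_b\theta}{a}.$$
By (\ref{gradient}) and (\ref{comp}), the second term is
$-T(\theta,b,a)=\ip{\tau_b\theta}{a}$. In the last sum, the terms
with $e_i,e_j\in A$ cancel, those with $e_i,e_j\in B$ vanish, and
the remaining ones add up to $2c(b,a)$. Consequently,
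$$\delta_fT^A(b,a)=-\ip{D_b\theta}{a}+\ip{\tau_b\theta}{a}+c(b,a),$$
which is zero by Proposition \ref{mixed}.\end{proof}

\begin{corol}\label{vanish} Let $M$ be compact and let $T=d\psi$.
Then $T^A=0$ and $T_0=0$.\end{corol}
\begin{proof} We have
$$\int|T^A|^2e^{-f}=\int\ip{T^A}{d\psi}e^{-f}
=\int\ip{\delta_fT^A}{\psi}e^{-f}=0.$$
Since $T_0\in\wedge^3A^*$, it follows that
$|T_0|^2=\ip{T}{T_0}=\ip{T^A}{T_0}=0$.\end{proof}

For the next theorem we recall two published results. A subalgebra
$\h\subseteq\mathfrak{so}(V)$ of a Euclidean space $V$ is called
{\it weak-Berger} if $\h'=\h$. Leistner \cite{L} proved that every
weak-Berger algebra is the holonomy algebra of a Riemannian
manifold. If it is irreducible, Berger's theorem then shows that it
is one of
$$\mathfrak{so}(n),\quad\mathfrak{u}(n),\quad
\mathfrak{sp}(n)\oplus\mathfrak{sp}(1),\quad\mathfrak{su}(n),\quad
\mathfrak{sp}(n),\quad\mathfrak{g}_2,\quad\mathfrak{spin}(7),$$
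or the isotropy algebra of an irreducible symmetric space. Galaev
\cite{Ga} computed $\K$ for all these algebras. One has $\tr\K=0$
exactly for $\mathfrak{su}(n)$, $\mathfrak{sp}(n)$, $\mathfrak{g}_2$
and $\mathfrak{spin}(7)$, in their standard representations. We say
that these four are of {\it Ricci-flat type}.

\begin{theorem}\label{berger} Let $(M,\gamma)$ be a compact
Riemannian manifold, and let $D$ be the metric connection with
torsion $T=d\psi$.

{\rm(a)} There are orthogonal decompositions
$$V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad
\h=\h_1\oplus\dots\oplus\h_r,$$
where $\h_i$ vanishes on $V_j$ for $j\neq i$, and
$\h_i\subseteq\mathfrak{so}(V_i)$ is an irreducible Riemannian
holonomy algebra.

{\rm(b)} Let $A_1$ be the sum of the $V_i$ for which $\h_i$ is of
Ricci-flat type. Then $i(X)T=0$ for $X\in A_1$. The subbundle $A_1$
is $\nabla$-parallel and is tangent to a Ricci-flat, local de Rham
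factor of $\gamma$.

{\rm(c)} If $\pi_1(M)$ is finite, then $V_0=0$.\end{theorem}
\begin{proof} (a) Corollary \ref{vanish} and (\ref{comp}) give
$\tau=0$ and $\bb\eta^A=0$. Since $\eta\perp\K$, we have
$|\eta^A|^2=\ip{\eta}{\eta^A}=0$. Thus, $\eta$ and $D\eta$ take
values in $\h_B\subseteq\h'$. By (\ref{Reta}), the curvature takes
values in the parallel subbundle $\h'$, and the Ambrose--Singer
theorem gives $\h=\h'$.

Let $V_0$ be the common kernel of $\h$, and split $V_0^\perp$ into
orthogonal, irreducible subspaces $V_i$. By Lemma \ref{alg}(i), if
$K\in\K$ and $X\in V_i$, then $K_X$ vanishes on $V_i^\perp$. As
these elements span $\h$, we get $\h=\bigoplus\h_i$. Likewise, $\K$
is the direct sum of the corresponding spaces of the $\h_i$. Each
$\h_i$ is therefore an irreducible weak-Berger algebra, and
Leistner's theorem applies.

(b) By the splitting of $\K$ and Galaev's result,
$A=V_0\oplus A_1$. Since $T(a,a')=0$, the bundle $A$ is integrable,
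its leaves are totally geodesic, and $D$ induces their Levi-Civita
connection. They are Ricci-flat by (\ref{Reta}), since $\theta=0$.
Hence, they are real analytic \cite{DK}.

We first compare the holonomy of the leaves with $\h$. Let $R^A$ be
the curvature of $D$ on the bundle $A$. By (\ref{B1}),
$R(W,b,a,a')=(D_WT)(b,a,a')=0$, so $R^A$ is a tensor on $A$. Let
$\Psi_k$ be its $k$-th covariant derivative in the directions of
$A$. Since $T(b,a)\in B$, the second Bianchi identity
$$\sum_{Cycl}\big[(D_XR)(Y,Z)+R(T(X,Y),Z)\big]=0,$$
applied to $(b,a,a')$, gives $D_b\Psi_0=0$. The Ricci identity
$$D^2_{b,a}\Psi_k-D^2_{a,b}\Psi_k=R^A(b,a)\cdot\Psi_k
-D_{T(b,a)}\Psi_k$$
then shows, by induction, that $D_b\Psi_k=0$ for all $k$.

Let $\mathcal{Z}_x\subseteq A_x$ be the common kernel of all the
endomorphisms that occur as values of the $\Psi_k$ at $x$. Parallel
transport along curves tangent to $B$ preserves $\mathcal{Z}$. For
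an analytic metric, the values of the curvature and of its
derivatives at one point span the holonomy algebra
\cite[II.10 and III.9]{KN}. So $\mathcal{Z}_x$ is the kernel of the
holonomy algebra of the leaf through $x$, and parallel transport
along curves tangent to $A$ preserves $\mathcal{Z}$ as well.
Composing the flows of a local frame adapted to $A\oplus B$, we see
that $\mathcal{Z}$ is a smooth subbundle; it is then $D$-parallel.
The curvature of $D$ vanishes on it, whence
$\mathcal{Z}\subseteq V_0$.

Now put $\nu_a=T_a|_B\in\mathfrak{so}(B)$. By (\ref{B1}),
$(D_a\nu)_{a'}=R(a,a')|_B$, which is skew-symmetric in $a,a'$. We
also have $\sigma(a,a',b,b')=-\ip{[\nu_a,\nu_{a'}]b}{b'}$. Thus,
(\ref{B2}) on $(a,a',b,b')$ gives
$$(D_a\nu)_{a'}=R(a,a')|_B=[\nu_a,\nu_{a'}].$$
It follows that, along a leaf, the connection $D'_a=D_a-\nu_a$ of
$B$ is flat and makes $\nu$ parallel. If $b,b'$ are local,
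$D'$-parallel sections along the leaf, the $1$-form
$a\mapsto T(a,b,b')$ is parallel on the leaf. Its dual vector lies
in $\mathcal{Z}\subseteq V_0$. Therefore, $T(a,b,b')=0$ for
$a\in A_1$. Together with $T^A=0$, this gives $i(a)T=0$ for
$a\in A_1$. Hence, $\nabla$ and $D$ agree on sections of $A_1$, and
(b) follows.

(c) Passing to the universal cover, we may assume that $M$ is
compact and simply connected. A nonzero vector of $V_0$ then extends
to a $D$-parallel field $\xi$. This is a Killing field and
$d(\flat_\gamma\xi)=i(\xi)T$, so $L_\xi T=0$. Average $\psi$ over
the closure of the flow of $\xi$ in the isometry group. We get a
primitive $\bar\psi$ of $T$ with $L_\xi\bar\psi=0$. The $1$-form
$\alpha=\flat_\gamma\xi+i(\xi)\bar\psi$ is closed, hence exact, so
it has a zero. This contradicts
$\alpha(\xi)=|\xi|^2\neq0$.\end{proof}

\section{Compact CRFK-manifolds}
\begin{theorem}\label{main} Let $(\Phi,G)$ be a generalized metric
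F-structure on a compact manifold $M$, with the quadruple
$(\gamma,F_+,F_-,\psi)$. No integrability is assumed. The following
conditions are equivalent:

{\rm(a)} $(\Phi,G)$ is a generalized CRFK-structure;

{\rm(b)} equation {\rm(\ref{vaisman})} holds;

{\rm(c)} $\nabla^+F_+=0$ and $\nabla^-F_-=0$.

\noindent Each sign may be treated separately: a metric F-structure
that is parallel for $\nabla^+$, or for $\nabla^-$, is a classical
CRF-structure.\end{theorem}
\begin{proof} By Proposition \ref{reform}, it suffices to show that
$\nabla^\pm F_\pm=0$ implies (\ref{type}). Apply Corollary
\ref{vanish} with $T=\pm d\psi$. It gives $T_0=0$, and (\ref{type})
follows from Corollary \ref{onepoint}.\end{proof}

\begin{corol} Let $J_\pm$ be almost complex structures that are
orthogonal for a metric $\gamma$ on a compact manifold, and let
$\psi$ be a $2$-form. Then $(\gamma,J_+,J_-,\psi)$ is generalized
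K\"ahler iff $\nabla^\pm J_\pm=0$.\end{corol}
\begin{proof} This is the case $Q_\pm=0$.\end{proof}

The next corollary is the counterpart of \cite[Proposition 4.7]{V}
for an arbitrary form $\psi$.

\begin{corol}\label{classif} Let $G$ be a generalized metric on a
compact manifold $M$, and let $T_xM=\bigoplus_iV_i^\pm$ be the
decompositions of Theorem \ref{berger} for $\nabla^\pm$. The
CRFK-structures compatible with $G$ correspond bijectively to the
pairs of skew-symmetric endomorphisms $F_\pm$ of $T_xM$ that satisfy
$F_\pm^3+F_\pm=0$ and commute with the holonomy group of
$\nabla^\pm$. Such an endomorphism preserves every $V^\pm_i$, and
for $i\geq1$ its restriction is either zero or a complex structure.
If $M$ is simply connected, then $V_0^\pm=0$, and every choice of
zero or of an $\h_i^\pm$-invariant, orthogonal complex structure on
each $V_i^\pm$ defines a CRFK-structure.\end{corol}
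\begin{proof} The bijection is Theorem \ref{main} together with the
holonomy principle. By Theorem \ref{berger}(a), the modules
$V_i^\pm$, $i\geq1$, are nontrivial, irreducible and pairwise
inequivalent. Hence, $F_\pm$ preserves all the $V_i^\pm$, and its
kernel in $V_i^\pm$, $i\geq1$, is zero or the whole space. The last
assertion follows from Theorem \ref{berger}(c) and the connectedness
of the holonomy groups.\end{proof}

The partially K\"ahler reductions themselves can be recovered under
a curvature condition.

\begin{corol} Let $M$ be a compact CRFK-manifold with finite
fundamental group, and let $R^\pm$ be the curvature of $\nabla^\pm$.
If ${\rm trace}(F_\pm\circ R^\pm(X,Y))=0$ for all $X,Y$, then
$i(X)d\psi=0$ for $X\in P_\pm$, and $\nabla F_\pm=0$. Thus, $F_\pm$
define two partially K\"ahler reductions of $\gamma$.\end{corol}
\begin{proof} Fix one sign. The endomorphism $F$ commutes with $\h$
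and, by the Ambrose--Singer theorem, is orthogonal to $\h$. Lemma
\ref{alg}(ii) gives $P\subseteq A$, and $A=A_1$ by Theorem
\ref{berger}(c). By Theorem \ref{berger}(b), $i(X)T=0$ for $X\in P$.
Then $T_ZF=FT_Z=0$ for all $Z$, so $\nabla F=DF=0$.\end{proof}

The following example shows that Theorem \ref{main} needs both the
compactness of $M$ and the exactness of the torsion.

\begin{example}\label{group}{\rm Give $M=SU(2)\times\mathbb{T}^2$ a
bi-invariant product metric and a left invariant, orthonormal frame
with $e_1,e_2,e_3\in\mathfrak{su}(2)$ and $e_4,e_5$ tangent to the
torus. The form $T(X,Y,Z)=-\ip{[X,Y]}{Z}$ is closed, and the left
invariant fields are $D$-parallel. Define a parallel, metric
F-structure by
$$Fe_1=e_4,\quad Fe_2=e_5,\quad Fe_3=0,\quad Fe_4=-e_1,\quad
Fe_5=-e_2.$$
The bundle $H$ is spanned by $e_1-\sqrt{-1}e_4$ and
$e_2-\sqrt{-1}e_5$. The bracket of these fields is a nonzero
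multiple of $e_3$, so $F$ is not a CRF-structure. Here $M$ is
compact and $T$ is not exact. On the open subset
$(SU(2)\setminus\{pt\})\times\mathbb{T}^2$ we have $T=d\psi$, and
the quadruple $(\gamma,F,0,\psi)$ satisfies (\ref{vaisman}) without
being CRFK. The dimension is the least possible, since (\ref{type})
is automatic in dimension at most $4$.}\end{example}

In Corollary \ref{classif}, one cannot replace the splitting of the
holonomy by a splitting of the manifold along $P_\pm$ and $Q_\pm$.
To see this we use the deformation of Lunin and Maldacena \cite{LM}.

\begin{example}{\rm On $M=S^2\times S^2$ take spherical coordinates
$(x,\varphi)$ and $(y,\chi)$. Put $u=\sin x$, $v=\sin y$,
$\lambda=1+u^2v^2$, and
$$\gamma=dx^2+dy^2+\frac{u^2d\varphi^2+v^2d\chi^2}{\lambda},\qquad
\psi=-\frac{u^2v^2}{\lambda}\,d\varphi\wedge d\chi.$$
The forms $\alpha_1=u^2d\varphi$ and $\alpha_2=v^2d\chi$ are smooth
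on $M$. If $\gamma_0$ is the round product metric, then
$\gamma=\gamma_0-(v^2\alpha_1^2+u^2\alpha_2^2)/\lambda$ and
$\psi=-\alpha_1\wedge\alpha_2/\lambda$. So $\gamma$ is a smooth
metric and $\psi$ is a smooth form.

Let $P$ be the image of the tangent bundle of the first factor under
$X\mapsto X+\alpha_1(X)\partial_\chi$, and let $Q=P^\perp$. Where
$uv\neq0$, these bundles have the orthonormal frames
$$e_1=\partial_x,\ \ e_2=u^{-1}\partial_\varphi+u\partial_\chi
\qquad\mbox{and}\qquad
e_3=\partial_y,\ \ e_4=v^{-1}\partial_\chi-v\partial_\varphi.$$
The fields $e_1,e_2$ commute with $e_3,e_4$, and
$$\ip{[e_1,e_2]}{e_4}=-d\psi(e_1,e_2,e_4)=\frac{2v\cos x}{\lambda},$$
$$\ip{[e_3,e_4]}{e_2}=-d\psi(e_3,e_4,e_2)=-\frac{2u\cos y}{\lambda}.$$
Both sides vanish if the third argument is replaced by $e_3$ in the
first line, or by $e_1$ in the second. Koszul's formula now shows
that $\nabla^+$ preserves $P$. Hence, the structure $F_+$ that
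rotates the oriented planes $P$ by a right angle and vanishes on $Q$
is $\nabla^+$-parallel. The reflection $\chi\mapsto-\chi$ preserves
$\gamma$ and changes the sign of $\psi$, so it carries $F_+$ to a
$\nabla^-$-parallel structure $F_-$. We obtain a compact, simply
connected CRFK-manifold on which none of the four distributions
$P_\pm,Q_\pm$ is integrable.}\end{example}

\begin{rem}{\rm On a noncompact manifold, the conclusion of Theorem
\ref{main} still holds if $\inf_M|d\psi|=0$. Indeed, $|T_0|$ is
constant by Proposition \ref{local}, and $|T_0|\leq|T|$. The open
manifold of Example \ref{group} is incomplete. We have not been able
to decide whether Theorem \ref{main} extends to every complete
metric $\gamma$ and every $\psi$.}\end{rem}

\section{Appendix: Curvature identities}
The formulas of this Appendix are standard; see \cite{GS}. Let
$dT=0$. From $D_X=\nabla_X+\frac12T_X$ we get
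\begin{equation}\label{curv}
R(X,Y)=R^\nabla(X,Y)+\tfrac12\big((\nabla_XT)_Y-(\nabla_YT)_X\big)
+\tfrac14[T_X,T_Y],
\end{equation}
\begin{equation}\label{DT}
(D_WT)(X,Y,Z)=(\nabla_WT)(X,Y,Z)-\tfrac12\sigma(W,X,Y,Z).
\end{equation}
The equation $dT=0$ reads
\begin{equation}\label{dT}
(\nabla_WT)(X,Y,Z)=\sum_{Cycl(X,Y,Z)}(\nabla_XT)(W,Y,Z).
\end{equation}
Formulas (\ref{DT}) and (\ref{dT}) give (\ref{B2}). In the cyclic
sum of $R(W,X,Y,Z)$ over $X,Y,Z$, the three terms of (\ref{curv})
contribute $0$, $(\nabla_WT)(X,Y,Z)$ and $-\frac12\sigma(W,X,Y,Z)$,
respectively. This gives (\ref{B1}).

For a $3$-form $N$ we have
\begin{align*}
\sum_i(\nabla_{e_i}N)(e_i,X,Y)={}&\sum_i(D_{e_i}N)(e_i,X,Y)\\
&+\tfrac12\sum_i\big[N(e_i,T_{e_i}X,Y)+N(e_i,X,T_{e_i}Y)\big].
\end{align*}
Expanding $T_{e_i}X$ and $T_{e_i}Y$ in the frame gives
(\ref{codiff}).

Put $T^2(X,Y)=\sum_{i,j}T_{Xij}T_{Yij}$. The trace of (\ref{curv})
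yields
$$\Ric_f=\Ric^\nabla+\nabla df-\tfrac14T^2-\tfrac12\delta_fT,$$
and (\ref{skew}) follows. For a bilinear form $\rho$ write
$$(\dv_f\rho)(Y)=\sum_i(\nabla_{e_i}\rho)(e_i,Y)-\rho(\grad f,Y).$$
The left hand side of (\ref{B3}) equals
\begin{equation}\label{lhs}
(\dv_f\Ric_f)(Y)-\tfrac14\sum_{i,j}(\delta_fT)_{ij}T_{Yij},
\end{equation}
where the second term comes from the difference $D-\nabla$. We have
$\dv_f(\delta_fT)=0$, because $\delta_f^2=0$. The contracted Bianchi
identity of $\nabla$ gives
$$\dv_f(\Ric^\nabla+\nabla df)=\tfrac12d(s+2\Delta f-|\grad f|^2),$$
and (\ref{dT}) gives
$$(\dv_fT^2)(Y)=-\sum_{i,j}(\delta_fT)_{ij}T_{Yij}
+\tfrac16Y(\|T\|^2).$$
Substituting these in (\ref{lhs}), we obtain $\frac12Y(s_f)$, which
is (\ref{B3}).

\end{document}
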